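\documentclass{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\Brun}{\mathrm{Brun}}

\begin{document}

\title{Brunnian braids, Moore cycles, and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each homotopy class of the $2$-sphere is represented by a Moore cycle
in the simplicial pure braid group, that is, by a Brunnian braid. This
article measures the dynamical complexity forced by the Brunnian
condition, on surfaces of every genus. The main results are these:
\begin{enumerate}
\item the least entropy of a pseudo-Anosov Brunnian mapping class in
genus $g$ with $n$ punctures is comparable to $n+\log(g+1)$, which
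proves the linear lower bound conjectured by Farb, Leininger and
Margalit, and
\item a pseudo-Anosov class which is trivial on every set of $r$
punctures has dilatation at least $2^{r-7}$, whatever the genus and
the number of punctures.
\end{enumerate}
\end{abstract}

\maketitle

\section{Two ways for a braid to be complicated}

In $1892$ H.~Brunn described links which fall apart when any one
component is taken away. A pure braid is called Brunnian if it becomes
trivial when any one strand is deleted. Such braids have a second life
in homotopy theory. Cohen and Wu \cite{CW} arrange the pure braid
groups into a simplicial group $\mathrm{AP}_*$, with $P_{n+1}$ in
degree $n$ and with faces given by deleting strands. They construct an
embedding
$$\Theta:F[S^1]\to \mathrm{AP}_*$$
of Milnor's model for $\Omega S^2$. The Moore cycles of
$\mathrm{AP}_*$ are exactly the Brunnian braids, so every element of
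$\pi_{n+1}(S^2)$ is represented by a Brunnian braid on $n+1$ strands.
See also \cite{BCWW}. The complexity of these cycles is studied in
\cite{CW} by means of the descending central series and Vassiliev
invariants.

A braid is also a homeomorphism of a punctured surface, and so it has
an entropy. The subject here is the amount of entropy which a cycle
must have.

Let $\Sigma$ be a closed oriented surface of genus $g$, and let
$P\subset\Sigma$ be a set of $n$ points. Write $\PMod(\Sigma,P)$ for
the group of isotopy classes of orientation preserving homeomorphisms
which fix each point of $P$. Say that an element has \emph{depth at
least $r$} if its image in $\PMod(\Sigma,T)$ is trivial for every
$T\subset P$ with $|T|\le r$. Up to indexing, this is Levinson's
notion of decomposability \cite{Le}. The elements of depth at least
$n-1$ form the Brunnian subgroup $\Brun_{g,n}$. A pseudo-Anosov class
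$f$ has a dilatation $\lambda(f)>1$ and entropy $\log\lambda(f)$. For
a subgroup $G$, let $L(G)$ be the least entropy of a pseudo-Anosov
element of $G$.

Farb, Leininger and Margalit \cite{FLM} proved that
$$L(\Brun_{g,n})>\log(n/4)\qquad (n\geq 5).$$
They conjectured that there is a lower bound linear in $n$, with
constants independent of $g$. The first theorem proves this, and shows
that linear growth is the correct order.

\begin{thm}\label{thm:brunnian}
If $g\ge0$ and $n\ge4$, then
$$(n-8)\log 2\ \le\ L(\Brun_{g,n})\ \le\ 4n\log2+4\log(2g+1).$$
\end{thm}

Combined with a theorem of Dowdall \cite{D} on point pushing, this
gives the order of growth in both variables at once.

\begin{cor}\label{cor:order}
There is an absolute constant $C$ such that, for all $g\ge0$ and
$n\ge4$,
$$C^{-1}\bigl(n+\log(g+1)\bigr)\ \le\ L(\Brun_{g,n})\ \le\
C\bigl(n+\log(g+1)\bigr).$$
\end{cor}

The lower bound is a special case of a statement in which neither the
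genus nor the number of punctures appears.

\begin{thm}\label{thm:depth}
Let $n>r\ge3$.
\begin{enumerate}
\item Every pseudo-Anosov element $f$ of $\PMod(\Sigma,P)$ of depth at
least $r$ satisfies $\lambda(f)\ge2^{r-7}$.
\item If $\Sigma$ is the sphere, there is such an element with
$\lambda(f)\le2^{8r+13}$.
\end{enumerate}
\end{thm}

The consequence for the cycles of Cohen and Wu is listed next.

\begin{cor}\label{cor:cycles}
Let $n\ge3$. Every non-trivial Moore cycle of degree $n$ in
$\mathrm{AP}_*$ is pseudo-Anosov with dilatation at least $2^{n-7}$.
In particular this holds for $\Theta(x)$ whenever the cycle $x$
represents a non-zero element of $\pi_nF[S^1]=\pi_{n+1}(S^2)$.
\end{cor}

These lower bounds come from a theorem about two curves. For
$T\subset\Sigma$ finite, let $i_T(a,b)$ denote the geometric
intersection number in $\Sigma-T$.

\begin{thm}\label{thm:curves}
Let $a$ and $b$ be simple closed curves in $\Sigma-T$. Assume that
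$i_T(a,b)>0$, and that $i_{T-\{z\}}(a,b)=0$ for every $z$ in $T$. Then
$$i_T(a,b)\ \ge\ 2^{|T|-3}.$$
If $a$ and $b$ are homologous in $\Sigma-T$, then
$i_T(a,b)\ge2^{|T|-2}$.
\end{thm}

The first bound is sharp up to a factor of $2$, since section
\ref{sec:chains} gives such a pair on the sphere with
$i_T(a,b)=2^{|T|-2}$ whenever $|T|\ge 4$.

The idea is to attach a homology class to each crossing of $a$ with
$b$. If one puncture suffices to hold two crossings in place, then
their classes differ by a non-zero multiple of the loop around that
puncture. The Brunnian condition produces such a pair on every
coordinate line which meets the set of classes. That set is then at
least as large as the vertex set of a cube.

Several ingredients have antecedents. Passing from intersection
numbers to dilatations by means of a short curve is the strategy of
\cite{FLM}; the version in section \ref{sec:short} is adapted to
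punctures. On a disc, the classes of the crossings are essentially the
exponents in the intersection pairing behind the Burau and Gassner
representations, as used by Long and Paton \cite{LP} and by Bigelow
\cite{Bi}. The count of vertices is an elementary analogue of the
lower bound for Betti numbers of multigraded modules of finite length
\cite{Ch}, which suggested the argument. The examples resemble
Milnor's Brunnian chains \cite{Mi}.

The results leave open the question in \cite{CW} about Vassiliev
invariants and $\pi_*(S^2)$. They also do not determine the base of
the exponential growth. Both points are discussed in section
\ref{sec:cycles}.

\medskip
\noindent{\bf TABLE OF CONTENTS}
\begin{enumerate}
\item Two ways for a braid to be complicated
\item On curves and twists
\item On the crossings of two curves, and the proof of Theorem
\ref{thm:curves}
\item On short curves for a pseudo-Anosov class
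\item Proof of the lower bounds
\item On chains of twists
\item Proof of the upper bounds, and of Corollary \ref{cor:order}
\item On Moore cycles and Vassiliev invariants
\item Appendix: a sample computation
\end{enumerate}

\section{On curves and twists}\label{sec:facts}

This section collects the standard facts which are needed. A
\emph{curve} is a simple closed curve. A curve in $S=\Sigma-P$ is
\emph{inessential} if it bounds a disc in $\Sigma$ containing at most
one point of $P$, and is \emph{essential} otherwise. An inessential
curve has intersection number zero with every curve, and the Dehn
twist about it is trivial. \emph{Filling in} $z$ means replacing $P$
by $P-\{z\}$. This does not increase intersection numbers. The twist
about $a$ is written $\tau_a$, and the subscript on $i$ is dropped
when the punctures are clear.

The following four facts are proved in \cite{FM}. The last is due to
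Thurston \cite{Th}.

\begin{enumerate}
\item[(F1)] Two transverse curves are in minimal position if and only
if they form no bigon in $S$. In that case a lift of one and a lift of
the other to the universal cover of $S$ meet at most once.

\item[(F2)] If $i(a,c)=0$, then $i(a,\tau_b(c))=i(a,b)\,i(b,c)$. This
is a case of \cite[Proposition 3.4]{FM}.

\item[(F3)] If $f$ is pseudo-Anosov, there is a singular flat metric
on $\Sigma$ for which a representative of $f$ is affine away from the
singular points and is $\lambda(f)$-Lipschitz. No essential curve is
fixed by $f$ up to isotopy.

\item[(F4)] Let $A$ and $B$ be multicurves in minimal position which
\emph{fill} $S$, meaning that every component of $\Sigma-(A\cup B)$ is
a disc containing at most one point of $P$. Let $N$ be the matrix of
intersection numbers of their components, and let $\mu$ be the largest
eigenvalue of $NN^t$. The multitwists $\tau_A$ and $\tau_B$ generate a
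group with a representation in $\mathrm{PSL}(2,\mathbb R)$ given by
$$\tau_A\mapsto\begin{pmatrix}1&\sqrt\mu\\0&1\end{pmatrix},\qquad
\tau_B\mapsto\begin{pmatrix}1&0\\-\sqrt\mu&1\end{pmatrix}.$$
An element with hyperbolic image is pseudo-Anosov, and its dilatation
is the spectral radius of that image.
\end{enumerate}

The commutator of the two matrices in (F4) has trace $\mu^2+2$. Hence
$[\tau_A,\tau_B]$ is pseudo-Anosov, with
\begin{equation}\label{eq:commutator}
\lambda([\tau_A,\tau_B])<\mu^2+2 .
\end{equation}

For $z$ in $T$, let $e_z\in H_1(\Sigma-T;\mathbb Q)$ be the class of a
small positively oriented loop around $z$. The only relation among
these classes is $\sum_ze_z=0$. They span the kernel of the map to
$H_1(\Sigma;\mathbb Q)$, and $e_z$ spans the kernel of the map given
by filling in $z$.

\section{On the crossings of two curves, and the proof of Theorem
\ref{thm:curves}}\label{sec:crossings}

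Let $a$ and $b$ be as in Theorem \ref{thm:curves}, oriented, and in
minimal position in $S=\Sigma-T$. Put $X=a\cap b$, and
$$V=H_1(S;\mathbb Q)\big/\bigl(\mathbb Q[a]+\mathbb Q[b]\bigr).$$
The image of $e_z$ in $V$ is again written $e_z$.

Fix $x_0$ in $X$. For $x$ in $X$, let $m(x)\in V$ be the class of a
loop which runs from $x_0$ to $x$ along $a$ and returns along $b$. The
choice of paths changes this loop by multiples of $a$ and $b$, so
$m(x)$ is well defined. For the same reason, $m(y)-m(x)$ is the class
of any loop which runs from $x$ to $y$ along $a$ and returns along
$b$. Put
$$M=m(X)\subset V.$$

\begin{lem}\label{lem:line}
Let $z$ be a point of $T$ with $e_z\neq0$ in $V$, and let $x$ be in
$X$. Then the line $m(x)+\mathbb Qe_z$ contains at least two points of
$M$.
\end{lem}

\begin{proof}
Let $S_z=S\cup\{z\}$. The curves $a$ and $b$ are essential in $S$, so
neither is null-homotopic in $S_z$. Thus the universal cover $U$ of
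$S_z$ is a plane, and the lifts of $a$ and $b$ are properly embedded
lines. Let $\tilde a$ and $\tilde b$ be the lifts through a point
$\tilde x$ above $x$.

The first step is to show that $\tilde a$ and $\tilde b$ meet a second
time. Give $U$ the lift of a complete metric on $S_z$, and let $\beta$
generate the stabilizer of $\tilde b$. There are two cases.

Suppose that the distance from $\tilde a$ tends to infinity along both
ends of $\tilde b$. By hypothesis, $b$ is homotopic in $S_z$ to a
curve $b'$ disjoint from $a$. Lift the homotopy to one from $\tilde b$
to a lift $\tilde b'$. Its tracks have bounded length, so those which
start far out along $\tilde b$ miss $\tilde a$. Since $\tilde b'$ lies
on one side of $\tilde a$, both ends of $\tilde b$ lie on that side.
The crossing at $\tilde x$ is transverse, so it is not the only one.

In the remaining case, $\beta^{j}\tilde a$ meets a fixed compact set
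for infinitely many $j$. Only finitely many lifts of $a$ meet that
set, so $\beta^j\tilde a=\tilde a$ for some $j\ne0$. Then
$\beta^j\tilde x$ is a second crossing.

Next, choose points $\tilde y$ and $\tilde y'$ of
$\tilde a\cap\tilde b$ which are consecutive along $\tilde b$, and let
$y$ and $y'$ be their images in $X$. The arcs of $\tilde a$ and
$\tilde b$ between them form a Jordan curve, which bounds a disc
$\Delta\subset U$. Let $k$ be the number of points of $\Delta$ above
$z$. If $k=0$, then $\Delta$ lifts to the universal cover of $S$ and
contradicts (F1). So $k\ge1$. The curve $\partial\Delta$ is homologous
in the preimage of $S$ to the sum of small loops around these $k$
points. Hence
$$m(y')-m(y)=\pm k\,e_z\neq0.$$

Finally, the path from $\tilde x$ to $\tilde y$ along $\tilde a$ and
back along $\tilde b$ is closed in $U$. Its image is null-homotopic in
$S_z$, so $m(y)-m(x)$ is a multiple of $e_z$. Thus $m(y)$ and $m(y')$
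are distinct points of the given line.
\end{proof}

\begin{lem}\label{lem:cube}
Let $v_1,\dots,v_d$ be linearly independent vectors in a rational
vector space, and let $M$ be a finite non-empty subset. Assume that
each line $m+\mathbb Qv_j$, with $m$ in $M$, contains at least two
points of $M$. Then $|M|\ge2^d$.
\end{lem}

\begin{proof}
Induct on $d$, the case $d=0$ being clear. Choose a linear function
$\varphi$ with $\varphi(v_d)=1$ and $\varphi(v_j)=0$ for $j<d$. It
takes at least two values on $M$. Each non-empty level set of
$\varphi$ in $M$ satisfies the hypothesis for $v_1,\dots,v_{d-1}$, and
so has at least $2^{d-1}$ points.
\end{proof}

The proof of Theorem \ref{thm:curves} is given next.

\begin{proof}
The classes $e_z$ span a subspace of dimension at least $|T|-1$ in
$H_1(S;\mathbb Q)$. Their images span a subspace of $V$ of some
dimension $d\ge|T|-3$, and $d\ge|T|-2$ if $a$ and $b$ are homologous.
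Choose $d$ of the images which are linearly independent. Lemmas
\ref{lem:line} and \ref{lem:cube} give
$$i_T(a,b)=|X|\ge|M|\ge2^d. \qedhere$$
\end{proof}

\section{On short curves for a pseudo-Anosov class}\label{sec:short}

This section proves the following estimate, in which the constant does
not depend on the surface.

\begin{prop}\label{prop:short}
If $f$ is a pseudo-Anosov class on $S=\Sigma-P$, there is an essential
curve $c$ with
$$i(c,f(c))\le60\,\lambda(f).$$
\end{prop}

Notice that $S$ is hyperbolic, and is not a sphere with three
punctures. Put $\lambda=\lambda(f)$, and use the flat metric of (F3).
All curves and graphs below are polygonal and avoid the singular
points. Let $\ell(c)$ be the infimum of the lengths of the curves
isotopic to $c$. Thus $\ell(f(c))\le\lambda\,\ell(c)$. Let $\ell_0$ be
the infimum of $\ell(c)$ over all essential $c$. It is positive,
because any sufficiently short curve lies in a disc containing at most
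one point of $P$.

\begin{lem}\label{lem:graph}
Let $\Gamma\subset S$ be a finite connected graph of total length less
than $\ell_0/2$. Then the image of $\pi_1\Gamma$ in $\pi_1S$ is
trivial, or is generated by a loop around one puncture.
\end{lem}

\begin{proof}
Choose a maximal tree in $\Gamma$. Each remaining edge determines an
embedded circle of length less than $\ell_0$, which is therefore
inessential. Collapse the tree to a point. The circles become simple
loops which meet only at that point, and which generate the image of
$\pi_1\Gamma$. Each loop bounds a disc containing at most one point of
$P$. Two such discs cannot cover $\Sigma$, so they are nested or have
disjoint interiors.

Suppose that two of the discs contain different points of $P$. Then
their interiors are disjoint. The boundary of a regular neighborhood
of their union is a curve enclosing exactly two punctures, and so is
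essential. This curve can be drawn as a boundary component of a thin
neighborhood of the tree together with the two edges. Its length is
then less than $\ell_0$, a contradiction.

Hence all of the discs which contain a puncture contain the same one.
They are nested, and their boundaries represent the same element of
$\pi_1S$ up to inversion. The other loops are null-homotopic.
\end{proof}

\begin{lem}\label{lem:arcs}
Let $c$ and $d$ be essential curves in minimal position. Let
$\gamma\subset c$ and $\delta\subset d$ be arcs whose lengths add up
to less than $\ell_0/2$. Then $\gamma$ and $\delta$ meet in at most
two points.
\end{lem}

\begin{proof}
Assume that they meet, and put $\Gamma=\gamma\cup\delta$. By Lemma
\ref{lem:graph}, the stabilizer $H$ of a component of the preimage of
$\Gamma$ in the universal cover is trivial, or is generated by a
parabolic element $h$.

Fix lifts $\tilde\gamma\subset\tilde c$ and
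$\tilde\delta\subset\tilde d$ in this component. Every point of
$\tilde\delta$ above $\gamma\cap\delta$ lies on an $H$-translate of
$\tilde c$. By (F1), $\tilde d$ meets each translate at most once.
This settles the case in which $H$ is trivial.

Otherwise, identify the cover with the upper half plane so that
$h(w)=w+1$. The endpoints $u<v$ of $\tilde c$ are finite, because a
hyperbolic and a parabolic element of a discrete group have no common
fixed point. The lifts $\tilde c$ and $h\tilde c$ are disjoint, so
$v\le u+1$. Hence the intervals $(u+j,v+j)$, for $j\in\mathbb Z$, are
disjoint. If $\tilde d$ crosses $h^j\tilde c$, then one of the two
endpoints of $\tilde d$ lies in the $j$-th interval. This happens for
at most two values of $j$.
\end{proof}

The proof of Proposition \ref{prop:short} is given next.

\begin{proof}
Choose an essential class $c$ with $\ell(c)<1.02\,\ell_0$, and put
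$d=f(c)$. Choose transverse representatives whose total length is less
than $\ell(c)+\ell(d)+0.02\,\ell_0$.

If they form a bigon, exchange the two sides of an innermost one, and
separate the curves at its corners. This preserves both isotopy
classes, removes two crossings, and increases the total length by an
arbitrarily small amount. Repetition gives representatives in minimal
position with total length less than $\ell(c)+\ell(d)+0.04\,\ell_0$.
Neither is shorter than the infimum for its class. So their lengths
are less than $1.06\,\ell_0$ and $1.06\,\lambda\ell_0$ respectively.

Cut $c$ into $5$ arcs, and $d$ into $\lceil5\lambda\rceil\le6\lambda$
arcs, all of length less than $0.22\,\ell_0$. By Lemma \ref{lem:arcs},
the number of crossings is at most $2\cdot5\cdot6\lambda$.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

Theorem \ref{thm:curves} concerns curves which cross. The next lemma
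disposes of the possibility that a curve is disjoint from its image.

\begin{lem}\label{lem:disjoint}
Let $a$ and $b$ be disjoint, non-isotopic, essential curves in
$\Sigma-P$. There is a subset $T\subset P$ with $|T|\le3$ such that
$a$ and $b$ are not isotopic in $\Sigma-T$.
\end{lem}

\begin{proof}
If $\Sigma$ is the sphere, the two curves cut it into two discs and an
annulus. Each piece contains a point of $P$. Keep one from each. Then
$a$ and $b$ surround different punctures of a sphere with three
punctures.

Now let $g\ge1$. If exactly one of the curves bounds a disc in
$\Sigma$, take $T$ to be empty. If both do, the discs are disjoint or
nested, and some point $z$ of $P$ lies in exactly one of them. Then
exactly one of the curves is null-homotopic in $\Sigma-\{z\}$.

If neither bounds a disc, then $a$ and $b$ cobound at most two annuli
in $\Sigma$, and each such annulus contains a point of $P$. Keep one
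point from each. Disjoint isotopic curves which are not null-homotopic
cobound an annulus without punctures, and no such annulus exists in
$\Sigma-T$.
\end{proof}

\begin{prop}\label{prop:moves}
Let $f\in\PMod(\Sigma,P)$ have depth at least $r\ge3$. If $c$ is an
essential curve which is not isotopic to $f(c)$, then
$$i_P(c,f(c))\ge2^{r-1}.$$
\end{prop}

\begin{proof}
Whenever $|T|\le r$, the curves $c$ and $f(c)$ are isotopic in
$\Sigma-T$, with orientations. Thus $i_P(c,f(c))>0$ by Lemma
\ref{lem:disjoint}. Choose $T\subset P$ minimal with
$i_T(c,f(c))>0$. Then $|T|\ge r+1$, and the hypotheses of Theorem
\ref{thm:curves} hold.

It remains to check that the two curves are homologous in $\Sigma-T$.
Their difference vanishes in $H_1(\Sigma;\mathbb Q)$, so it has the
form $\sum_zk_ze_z$. It also vanishes when all but two points $z,z'$
are filled in, which gives $k_z=k_{z'}$. Hence the difference is zero.
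Theorem \ref{thm:curves} now gives
$$i_P(c,f(c))\ge i_T(c,f(c))\ge2^{|T|-2}\ge2^{r-1}. \qedhere$$
\end{proof}

Let $f$ be pseudo-Anosov of depth at least $r\ge3$. It moves every
essential curve. Apply Proposition \ref{prop:moves} to the curve of
Proposition \ref{prop:short} to obtain
$$2^{r-1}\le60\,\lambda(f).$$
Thus $\lambda(f)\ge2^{r-7}$. This is part (1) of Theorem
\ref{thm:depth}. The case $r=n-1$ is the lower bound in Theorem
\ref{thm:brunnian}.

\section{On chains of twists}\label{sec:chains}

This section constructs the curves used for the upper bounds. Assume
that $g\ge1$ or $|P|\ge4$. A \emph{row} is a sequence
$R=(y_1,\dots,y_s)$ of $s\ge2$ consecutive points of $P$ along a
straight segment in a coordinate disc. Let $u_k$ be the round curve
enclosing $y_k$ and $y_{k+1}$. Thus $i(u_k,u_{k+1})=2$. Define
$$b_1=u_1,\qquad b_k=\tau_{b_{k-1}}(u_k),\qquad b(R)=b_{s-1}.$$
The curve $b_k$ lies in a round disc containing only
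$y_1,\dots,y_{k+1}$.

\begin{lem}\label{lem:chain}
Let $a$ be a curve disjoint from $u_2,\dots,u_{s-1}$. Then
\begin{enumerate}
\item $i(a,b(R))=2^{s-2}\,i(a,u_1)$, and
\item the intersection number of $a$ with $b(R)$ becomes zero when any
one of $y_1,\dots,y_s$ is filled in.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $u_{k+1}$ is disjoint from $b_{k-1}$, so it is fixed by the
twist about that curve. Hence $i(b_k,u_{k+1})=i(u_k,u_{k+1})=2$, and
the same holds for $k=1$ by definition. By (F2),
$$i(a,b_{k+1})=i(a,b_k)\,i(b_k,u_{k+1})=2\,i(a,b_k).$$
Part (1) follows.

Now fill in $y_j$, and put $k=\min(j,s-1)$. The curve $u_k$ becomes
inessential, and hence so does $b_k$. If $k=s-1$, there is nothing
more to prove. Otherwise $\tau_{b_k}$ becomes trivial, and $b_{k+1}$
becomes $u_{k+1}$. By induction, $b(R)$ becomes the image of $u_{s-1}$
under a product of twists about $u_{k+1},\dots,u_{s-1}$ and their
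inverses. These twists fix $a$, which is disjoint from $u_{s-1}$. Part
(2) follows.
\end{proof}

On the sphere, the property which makes the examples Brunnian also
makes them fill.

\begin{lem}\label{lem:fill}
Let $A$ and $B$ be multicurves in minimal position on a punctured
sphere, with $A\cup B$ connected. Assume that for every puncture $z$,
with at most one exception, filling in $z$ lowers the intersection
number of some component of $A$ with some component of $B$. Then $A$
and $B$ fill.
\end{lem}

\begin{proof}
The complementary regions are discs, because $A\cup B$ is connected.
Let $z$ be a puncture which is not the exception. By (F1), the
multicurves form a bigon after $z$ is filled in. An innermost such
bigon is a complementary region. It contains no puncture other than
$z$, and it contains $z$ by minimal position. So no region contains
two punctures.
\end{proof}

Here is the basic example. Place $s+1\geq 4$ punctures
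$y_0,y_1,\dots,y_s$ along a line in the sphere. Let $a_0$ be the round
curve enclosing $y_0$ and $y_1$, and put $b=b(y_1,\dots,y_s)$. By
Lemma \ref{lem:chain},
\begin{equation}\label{eq:basic}
i(a_0,b)=2^{s-1}.
\end{equation}
This number becomes zero when any one of $y_1,\dots,y_s$ is filled in.
The same is true for $y_0$, since then $a_0$ is inessential. This is
the example promised after Theorem \ref{thm:curves}.

\section{Proof of the upper bounds, and of Corollary
\ref{cor:order}}\label{sec:upper}

Twists about curves with intersection number zero commute. So if the
intersection number of $a$ with $b$ vanishes whenever one puncture is
filled in, then $[\tau_a,\tau_b]$ is Brunnian. The upper bound in
Theorem \ref{thm:brunnian} is obtained this way.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:brunnian}]
First let $g=0$, and use the basic example with $s=n-1$. The curves
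fill by Lemma \ref{lem:fill}. By \eqref{eq:commutator} and
\eqref{eq:basic}, their twists have a pseudo-Anosov commutator with
\begin{equation}\label{eq:sphere}
\lambda<16^{n-2}+2 .
\end{equation}

Now let $g\ge1$. Start with a planar model: take the basic example
with $s=n$, and add one more puncture $y_\infty$ far away. Lemma
\ref{lem:chain} still gives $i(a_0,b)=2^{n-1}$, and Lemma
\ref{lem:fill} applies with $y_\infty$ as the exception.

Let $D$ be a round disc containing just $y_1,\dots,y_n$. Put the
curves in minimal position with $b\subset D$, and with
$\alpha=a_0\cap D$ a single arc. The two complementary regions of
$a_0\cup b$ which meet $\partial D$ contain $y_0$ and $y_\infty$, and
therefore no other punctures. Thus the components of
$D-(\alpha\cup b)$ are of two kinds:
\begin{enumerate}
\item discs which miss $\partial D$, contain at most one puncture, and
are not bigons unless they contain one, and
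\item two discs without punctures, each meeting $\partial D$ in one
arc and having at least one side on $b$.
\end{enumerate}

By Aougab and Huang \cite{AH}, the closed surface $\Sigma$ has a
filling pair of curves $a,a'$ in minimal position with at most $2g$
crossings. Each complementary region is a disc with at least two sides
on $a'$. Cut $a'$ at one crossing, move the two ends slightly apart
along $a$, and extend each end just across $a$. This gives an embedded
arc which crosses $a$ in $q\le2g+1$ points. Identify a thin
neighborhood of this arc with $D$, so that $a\cap D$ consists of $q$
close parallel copies of $\alpha$. Put $P=\{y_1,\dots,y_n\}$. The
components of $\Sigma-(a\cup D)$ are discs, each with at least two
sides on $\partial D$.

A component of $\Sigma-(a\cup b)$ is now a disc of the first kind
above, or a rectangle between two copies of $\alpha$, or a component
of $\Sigma-(a\cup D)$ with an unpunctured disc attached along each of
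its sides on $\partial D$. Each attached disc contributes a side on
$b$. So every region is a disc with at most one puncture, and none is
an unpunctured bigon. Hence $a$ and $b$ are in minimal position, they
fill, and
$$i(a,b)=q\cdot2^{n-1}.$$

The curve $a$ is disjoint from $u_2,\dots,u_{n-1}$ up to isotopy, so
$[\tau_a,\tau_b]$ is Brunnian by Lemma \ref{lem:chain}. By
\eqref{eq:commutator} it is pseudo-Anosov, with
$$\lambda<(2g+1)^4\,16^{n-1}+2\le(2g+1)^4\,16^n. \qedhere$$
\end{proof}

To make the dilatation independent of $n$, many short chains are
placed side by side.

\begin{proof}[Proof of part (2) of Theorem \ref{thm:depth}]
If $n<2r+2$, the Brunnian class in \eqref{eq:sphere} suffices.
Otherwise put $t=\lfloor n/(2r+2)\rfloor$. Place the punctures along a
line, and divide them into consecutive rows $R_1,\dots,R_{2t}$, each
having between $r+1$ and $2r+2$ points.

For $1\le j\le t$, let $a_j$ be the round curve enclosing the two
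adjacent end points of $R_{2j-1}$ and $R_{2j}$. For $1\le j<t$, let
$v_j$ be the round curve enclosing the two adjacent end points of
$R_{2j}$ and $R_{2j+1}$. Number each row starting from its point
inside one of the $a_j$, and put $\beta_k=b(R_k)$. Define
$$c_0=\beta_1,\qquad
c_j=\tau_{\beta_{2j}}\tau_{\beta_{2j+1}}(v_j)\quad(0<j<t),\qquad
c_t=\beta_{2t}.$$
The $c_j$ lie in disjoint round discs. Thus $A=\bigcup a_j$ and
$B=\bigcup c_j$ are multicurves, and $a_j$ meets only $c_{j-1}$ and
$c_j$.

Let $0<j<t$. The twist $\tau_{\beta_{2j+1}}$ fixes $a_j$ and commutes
with $\tau_{\beta_{2j}}$. Moreover $\tau_{\beta_{2j}}(v_j)$ is the
curve $b(R)$ for the row $R$ obtained by extending $R_{2j}$ by one
point. By Lemma \ref{lem:chain},
$$i(a_j,c_j)=2^{|R_{2j}|},$$
and this number becomes zero when any point of $R_{2j}$ is filled in.
The same argument applies to $a_{j+1}$, $c_j$ and $R_{2j+1}$. For the
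pairs $(a_1,c_0)$ and $(a_t,c_t)$ the lemma applies directly, with the
rows $R_1$ and $R_{2t}$, and with exponents smaller by one.

It follows that $A\cup B$ is connected, and that $A$ and $B$ fill by
Lemma \ref{lem:fill}. If at most $r$ punctures are kept, then every
row loses a point, and all of these intersection numbers vanish. So
$[\tau_A,\tau_B]$ has depth at least $r$.

Each row and each column of the intersection matrix has sum at most
$2^{2r+3}$. Hence $\mu\le2^{4r+6}$, and \eqref{eq:commutator} gives
$\lambda<2^{8r+12}+2\le2^{8r+13}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
The upper bound follows from Theorem \ref{thm:brunnian}.

Let $g\ge2$, and let $f$ be a pseudo-Anosov Brunnian class. By the
Birman exact sequence, $f$ pushes one puncture along a loop, and this
loop fills by Kra's theorem \cite{Kra}. Dowdall \cite{D} proves that
pushing along a primitive filling loop with self-intersection number
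$k$ gives dilatation at least $(k+1)^{1/5}$. Taking a power of the
loop only increases the dilatation. A filling loop with $k$ double
points and $F\geq 1$ complementary discs satisfies $k-2k+F=2-2g$, so
$k\ge2g-1$. Therefore
$$L(\Brun_{g,n})\ge\tfrac15\log(2g).$$

For $n\ge16$, Theorem \ref{thm:brunnian} gives
$L(\Brun_{g,n})\ge\frac n2\log2$. These two bounds prove the corollary
except for the finitely many pairs with $g\le1$ and $n<16$. On each of
those surfaces the least entropy of a pseudo-Anosov class is positive.
\end{proof}

\section{On Moore cycles and Vassiliev invariants}\label{sec:cycles}

A pure braid on $n+1$ strands gives a mapping class of the sphere with
$n+2$ punctures, the last being the point at infinity. That Brunnian
classes on the sphere are pseudo-Anosov is due to Whittlesey \cite{W}.
The short argument for braids is included below.

\begin{proof}[Proof of Corollary \ref{cor:cycles}]
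Let $\sigma\ne1$ be a Brunnian braid on $n+1$ strands. Its linking
numbers vanish, so it is not a power of the full twist. Its mapping
class is therefore non-trivial. That class is not periodic, because
the pure mapping class group of a punctured sphere is torsion free.

Suppose that the class is reducible. Disjoint curves enclosing the
same punctures are isotopic, so the pure braid $\sigma$ preserves each
reducing curve. After conjugation, it preserves a round curve
enclosing $k$ strands, where $2\le k\le n$. Then $\sigma$ is the
product of a braid on these $k$ strands and a cable of a braid on
$n+2-k$ strands. Deleting all but one of the inner strands shows that
the second braid is trivial. Deleting the outer strands then shows
that the first is trivial. This contradicts $\sigma\neq1$.

Hence $\sigma$ is pseudo-Anosov. Any $n$ of its strands form a trivial
braid, so its mapping class has depth at least $n$. Theorem
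\ref{thm:depth} gives $\lambda\ge2^{n-7}$. The last statement holds
because $\Theta$ is an injective map of simplicial groups \cite{CW}.
\end{proof}

The basic example, with a puncture at infinity added, gives a
non-trivial cycle of degree $n$ in $\mathrm{AP}_*$ with dilatation
less than $16^{n-1}+2$. So the least entropy of a non-trivial cycle
grows linearly with its degree. Nothing is asserted here about the
least entropy in a \emph{given} non-zero class of $\pi_{n+1}(S^2)$,
beyond the lower bound.

Two further problems remain.

\medskip
\noindent{\bf Question 1.} The lower and upper limits of
$L(\Brun_{g,n})/n$, as $n\to\infty$ with $g$ fixed, lie between
$\log2$ and $\log16$. Does the limit exist, and what is it?

\medskip
A non-zero iterated bracket of weight $k$ in the Lie algebra of the
descending central series of a pure braid group involves at most $k+1$
strands. So a braid whose sub-braids on $r$ strands are all trivial
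lies in the $r$-th stage of that series. By Kohno's theorem \cite{Ko},
its Vassiliev invariants of order less than $r$ agree with those of
the trivial braid. The hypothesis of Theorem \ref{thm:depth} is thus
stronger than the vanishing of these invariants.

\medskip
\noindent{\bf Question 2.} Does the weaker hypothesis already force
entropy at least a constant multiple of $r$?

\medskip
For the analogous Johnson filtration, Malestein and Putman \cite{MP}
give a lower bound of order $\log r$. The method of this article does
not improve it, because Lemma \ref{lem:line} requires the curves to be
separated by an actual isotopy after a puncture is filled in.

\section{Appendix: a sample computation}

Take the basic example on the sphere with five punctures
$y_0,\dots,y_4$.

\begin{enumerate}
\item The intersection numbers of $a_0$ with $b_1$, $b_2$ and $b=b_3$
are $2$, $4$ and $8$.

\item The curve $a_0$ encloses $y_0,y_1$, and $b$ encloses $y_3,y_4$.
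So in $V$ one has $e_{y_0}=-e_{y_1}$, $e_{y_3}=-e_{y_4}$ and
$e_{y_2}=0$. The space $V$ has dimension $2$, and Theorem
\ref{thm:curves} accounts for $4$ of the $8$ crossings.

\item The Brunnian class $\tau_{a_0}\tau_b\tau_{a_0}^{-1}\tau_b^{-1}$
has matrix
$$\begin{pmatrix}4033&512\\512&65\end{pmatrix}$$
in Thurston's representation. Its dilatation is the larger root of
$x^2-4098x+1$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AH} T.~Aougab and S.~Huang, \emph{Minimally intersecting
filling pairs on surfaces}, Algebr. Geom. Topol. \textbf{15} (2015),
903--932.

\bibitem{BCWW} A.~J.~Berrick, F.~R.~Cohen, Y.~L.~Wong and J.~Wu,
\emph{Configurations, braids, and homotopy groups}, J. Amer. Math.
Soc. \textbf{19} (2006), 265--326.

\bibitem{Bi} S.~Bigelow, \emph{The Burau representation is not
faithful for $n=5$}, Geom. Topol. \textbf{3} (1999), 397--404.

\bibitem{Ch} H.~Charalambous, \emph{Betti numbers of multigraded
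modules}, J. Algebra \textbf{137} (1991), 491--500.

\bibitem{CW} F.~R.~Cohen and J.~Wu, \emph{Braid groups, free groups,
and the loop space of the $2$-sphere}, arXiv preprint, 2004.

\bibitem{D} S.~Dowdall, \emph{Dilatation versus self-intersection
number for point-pushing pseudo-Anosov homeomorphisms}, J. Topol.
\textbf{4} (2011), 942--984.

\bibitem{FLM} B.~Farb, C.~J.~Leininger and D.~Margalit, \emph{The
lower central series and pseudo-Anosov dilatations}, Amer. J. Math.
\textbf{130} (2008), 799--827.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class
groups}, Princeton Math. Series \textbf{49}, Princeton Univ. Press,
2012.

\bibitem{Ko} T.~Kohno, \emph{Vassiliev invariants and de Rham complex
on the space of knots}, Contemp. Math. \textbf{179} (1994), 123--138.

\bibitem{Kra} I.~Kra, \emph{On the Nielsen--Thurston--Bers type of
some self-maps of Riemann surfaces}, Acta Math. \textbf{146} (1981),
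231--270.

\bibitem{Le} H.~Levinson, \emph{Decomposable braids and linkages},
Trans. Amer. Math. Soc. \textbf{178} (1973), 111--126.

\bibitem{LP} D.~D.~Long and M.~Paton, \emph{The Burau representation
is not faithful for $n\ge6$}, Topology \textbf{32} (1993), 439--447.

\bibitem{MP} J.~Malestein and A.~Putman, \emph{Pseudo-Anosov
dilatations and the Johnson filtration}, Groups Geom. Dyn.
\textbf{10} (2016), 771--793.

\bibitem{Mi} J.~Milnor, \emph{Link groups}, Ann. of Math. \textbf{59}
(1954), 177--195.

\bibitem{Th} W.~P.~Thurston, \emph{On the geometry and dynamics of
diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19}
(1988), 417--431.

\bibitem{W} K.~Whittlesey, \emph{Normal all pseudo-Anosov subgroups of
mapping class groups}, Geom. Topol. \textbf{4} (2000), 293--307.

\end{thebibliography}

\end{document}
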